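\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Peff}{\mathcal P_{\mathrm{eff}}}
\newcommand{\Qeff}{\mathcal Q_{\mathrm{eff}}}
\newcommand{\dTV}{\mathrm d_{\mathrm{TV}}}
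\newcommand{\ba}{\mathsf{ba}}
\newcommand{\cconv}{\overline{\mathrm{co}}^{\,*}}
\newcommand{\Sig}{\mathbf\Sigma^1_2}
\DeclareMathOperator{\conv}{co}
\DeclareMathOperator{\mix}{mix}

\begin{document}

\title{Testable hypotheses and countably additive priors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Larsson, Ramdas and Ruf expressed the minimax risk of testing $\Pcal$ against $\Qcal$ through the total-variation distance between two sets of finitely additive measures. We determine when ordinary mixtures can be used instead. For analytic hypotheses on a Polish space and universally measurable tests, mixtures give the exact risk and a minimax test exists, without domination or compactness, provided that a medial limit exists. Conversely, each of these two conclusions implies that a medial limit exists, so both are independent of ZFC. If just one of the two hypotheses is dominated, no additional axiom is needed and Borel tests suffice. In general, testability by Borel tests is $\Sig$-complete, which rules out any criterion of the same form. We also settle two questions left open by Larsson, Ramdas and Ruf.
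\end{abstract}

\section{Introduction}\label{sec:intro}

Fix a measurable space $(\Omega,\Fcal)$ and two nonempty subsets $\Pcal,\Qcal$ of the set $\Mcal_1$ of probability measures on it. Write $\Phi$ for the set of $\Fcal$-measurable tests $\phi\colon\Omega\to[0,1]$. Write $\Phi^u$ for the set of \emph{universally measurable} tests, those that are measurable for the completion of every $\mu\in\Mcal_1$. Both kinds are functions of the observation alone and have a rejection probability under every law. The risk of a test and the two minimax risks are
\[
R(\phi)=\sup_{\mu\in\Pcal}\E_\mu[\phi]+\sup_{\nu\in\Qcal}\E_\nu[1-\phi],
\]
\[
R(\Pcal,\Qcal)=\inf_{\phi\in\Phi}R(\phi),\qquad
R^u(\Pcal,\Qcal)=\inf_{\phi\in\Phi^u}R(\phi).
\]
A test is \emph{nontrivial} if $R(\phi)<1$, that is, if its worst-case power exceeds its level.

If one $\sigma$-finite measure dominates $\Pcal\cup\Qcal$, the theorem of Le~Cam and \citet{kraft} gives $R(\Pcal,\Qcal)=1-\dTV(\conv(\Pcal),\conv(\Qcal))$. Here $\conv$ is the convex hull, $\dTV(\mu,\nu)=\sup_{A\in\Fcal}|\mu(A)-\nu(A)|$, and the distance between sets is the infimum over pairs. Domination was recently removed by passing to the weak-$*$ closed convex hull $\cconv$ in the space $\ba$ of bounded finitely additive measures.

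\begin{theorem}[\citealp{LRR}]\label{T:LRR}
For all $\Pcal,\Qcal\subset\Mcal_1$,
\[
R(\Pcal,\Qcal)=1-\dTV(\cconv(\Pcal),\cconv(\Qcal)).
\]
\end{theorem}

Applied to the universal completion of $\Fcal$, this also gives a formula for $R^u$. Two features of the dominated theorem are lost, however. Lower bounds on the risk are now certified by finitely additive measures, which can rarely be written down, and an optimal test is no longer supplied. This paper determines when both features can be recovered.

In statistical practice, lower bounds come from priors. Let $\Omega$ be a Polish space with its Borel $\sigma$-algebra, so that $\Mcal_1$ is Polish under weak convergence. A hypothesis is \emph{analytic} if it is the image of a Borel subset of a Polish space under a Borel map. This covers every Borel subset of $\Mcal_1$, such as the usual classes defined by moments, symmetry, sub-Gaussianity, or total-variation and Wasserstein balls. Analytic sets are universally measurable, so we may define the set of \emph{mixtures}
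\[
\mix(\Pcal)=\Big\{\int\mu\,\pi(d\mu)\colon \pi\text{ a Borel probability measure on }\Mcal_1,\ \pi(\Pcal)=1\Big\}\subset\Mcal_1 .
\]

\begin{example}
The standard counterexample to the Kraft--Le~Cam formula takes $\Pcal=\{\delta_x\colon x\in[0,1]\}$ and lets $\Qcal$ consist of the uniform law. The convex hulls are at distance one, but no test is nontrivial. Mixtures give the right answer here, because the uniform law belongs to $\mix(\Pcal)$.
\end{example}

Do mixtures always give the right answer? This turns out to be equivalent to the existence of a classical object. Let $\N=\{1,2,\dots\}$, and identify the set $\ba_+(\N)$ of nonnegative bounded finitely additive measures on $\N$ with the set of positive linear functionals on $\ell^\infty$. Call $m\in\ba_+(\N)$ \emph{diffuse} if it vanishes on finite sets.

\begin{definition}
A \emph{medial limit} is a diffuse $m\in\ba_+(\N)$ of mass one such that, for every Borel probability measure $\lambda$ on $[0,1]^\N$,
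\begin{equation}\label{eq:medial}
y\mapsto m(y)\text{ is $\lambda$-measurable and }\int m(y)\,\lambda(dy)=m\Big(\Big(\int y_n\,\lambda(dy)\Big)_{n\in\N}\Big).
\end{equation}
\end{definition}

Mokobodzki and, independently, Christensen constructed medial limits under the continuum hypothesis; see \citet{meyer}. Martin's axiom also suffices \citep{normann}. On the other hand, \citet{larson} proved it consistent with ZFC that there are none. Our main result, like all results below, is a theorem of ZFC.

\begin{theorem}\label{T:main}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] A medial limit exists.
\item[(ii)] For every Polish $\Omega$ and all analytic $\Pcal,\Qcal\subset\Mcal_1$,
\begin{equation}\label{eq:main}
R^u(\Pcal,\Qcal)=1-\dTV(\mix(\Pcal),\mix(\Qcal)).
\end{equation}
\item[(iii)] For every Polish $\Omega$ and all Borel $\Pcal,\Qcal\subset\Mcal_1$ with $\dTV(\mix(\Pcal),\mix(\Qcal))>0$, some $\phi\in\Phi^u$ is nontrivial.
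\item[(iv)] For every measurable space and all $\Pcal,\Qcal\subset\Mcal_1$, some $\phi\in\Phi^u$ attains $R^u(\Pcal,\Qcal)$.
\end{enumerate}
In particular, (ii)--(iv) hold under the continuum hypothesis or Martin's axiom, and each is independent of ZFC if ZFC is consistent.
\end{theorem}

Thus, under (i), the finitely additive measures can be removed from the formula for $R^u$ for all analytic hypotheses, and the risk is attained. No weaker axiom achieves either of these. Analyticity cannot be dropped; see Example~\ref{ex:ZFC}.

The necessity of (i) already shows in very simple problems. Let $X_1,X_2,\dots$ be the coordinates of $C=\{0,1\}^\N$, and consider the following sets of laws on $C$:
\begin{align*}
\Pcal_a&=\{\mu\colon \E_\mu[X_n]\le a\text{ for all }n\},\\
\Qcal_b&=\{\nu\colon \E_\nu[X_n]\ge b\text{ for all but finitely many }n\},\\
\Qcal_b'&=\{\nu\colon \E_\nu[X_n]\ge b(1-1/n)\text{ for all }n\}.
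\end{align*}
The dependence between the coordinates is unrestricted. The sets $\Pcal_a$ and $\Qcal'_b$ are convex and weakly compact, and $\Qcal_b$ is convex and $\sigma$-compact.

\begin{theorem}\label{T:coins}
Fix $0<a<b<1$.
\begin{enumerate}
\item[(a)] We have $\dTV(\mix(\Pcal_a),\mix(\Qcal_b))=b-a$. A nontrivial universally measurable test of $\Pcal_a$ against $\Qcal_b$ exists if and only if a medial limit exists.
\item[(b)] We have $R(\Pcal_a,\Qcal_b')=R^u(\Pcal_a,\Qcal_b')=1-(b-a)$. The universally measurable tests attaining this risk are exactly the restrictions to $C$ of medial limits. No Borel test attains it.
\end{enumerate}
\end{theorem}

By part (a), if \eqref{eq:main} ever fails, then it fails by amounts arbitrarily close to one. Part (b) confirms the suspicion of \citet{LRR} that the risk in Theorem~\ref{T:LRR} need not be attained. It does so even for convex and weakly compact hypotheses, where they showed that continuous tests approach the minimax risk.

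Both hypotheses in these examples are nondominated. The next result shows that this is essential. It uses the \emph{effective null} $\Peff$ of \citet{numeraire}, which is the set of nonnegative countably additive measures $\eta$ such that $\int f\,d\eta\le\sup_{\mu\in\Pcal}\E_\mu[f]$ for all bounded measurable $f\ge0$. We write $\mu\wedge\nu$ for the largest measure below $\mu$ and $\nu$. For probability measures its mass is $1-\dTV(\mu,\nu)$.

\begin{theorem}\label{T:dom}
Let $(\Omega,\Fcal)$ and $\Pcal$ be arbitrary, and let $\Qcal$ be dominated by a $\sigma$-finite measure. Then some $\phi\in\Phi$ attains $R(\Pcal,\Qcal)$, and
\begin{equation}\label{eq:eff}
R(\Pcal,\Qcal)=\sup\{(\mu\wedge\nu)(\Omega)\colon \mu\in\Peff,\ \nu\in\conv(\Qcal)\}.
\end{equation}
If moreover $\Omega$ is Polish and $\Pcal,\Qcal$ are analytic, then
\[
R(\Pcal,\Qcal)=R^u(\Pcal,\Qcal)=1-\dTV(\mix(\Pcal),\mix(\Qcal)).
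\]
\end{theorem}

Mixtures determine the whole trade-off between the two errors, and not only their sum.

\begin{corollary}\label{C:NP}
Assume that a medial limit exists. Let $\Omega$ be Polish, let $\Pcal,\Qcal$ be analytic, and let $\alpha,\beta\in[0,1]$. There is a test in $\Phi^u$ with level at most $\alpha$ on $\Pcal$ and power at least $1-\beta$ on $\Qcal$ if and only if there is such a test for each simple pair $\mu\in\mix(\Pcal)$, $\nu\in\mix(\Qcal)$. If $\Qcal$ is dominated, this holds for Borel tests and without a medial limit.
\end{corollary}

It remains to consider Borel tests without any domination. That \eqref{eq:main} can fail for $R$ already follows from \citet{blackwell}. One might hope that some other family of countably additive objects would work. Our last theorem excludes this. Recall that a set is $\Sig$ if it is a projection of the complement of an analytic set.

\begin{theorem}\label{T:Borel}
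There are a compact metric space $\Omega$ and a compact $\Pcal\subset\Mcal_1$ with the following property. For every $\Sig$ set $A\subset\N^\N$ there is a Borel subset of $\N^\N\times\Mcal_1$, with nonempty sections $\Qcal^w$, such that for all $w\in\N^\N$,
\[
\dTV(\mix(\Pcal),\mix(\Qcal^w))=1,\qquad\text{and}\qquad R(\Pcal,\Qcal^w)<1\iff w\in A.
\]
\end{theorem}

The proof also shows that Borel testability in such a family is always a $\Sig$ property, so this is its exact complexity. Now choose $A$ whose complement is not $\Sig$. Then nontestability cannot be written as ``$(w,y)\in B$ for some $y\in Y$'' with $Y$ Polish and $B$ Borel, analytic or coanalytic. A point $y$ can encode countably many priors and countably many measures on Polish spaces. In this precise sense, Theorem~\ref{T:LRR} has no countably additive replacement for Borel tests.

Several ingredients have precedents. The closest is Mokobodzki's theorem, reported by \citet{talagrand}, which uses medial limits to separate orthogonal measure-convex analytic sets of measures by a universally measurable set. This is the case of distance one in the implication (i)$\Rightarrow$(ii). Our proof of that implication is a quantitative argument in the same tradition, based on the proof of Choquet's capacitability theorem. \citet{preiss} uses this scheme, together with Mazur's lemma, to separate a single measure from a convexly analytic set of measures singular to it. Medial limits also serve as a substitute for compactness in \citet{nutz} and \citet{BCK}. To our knowledge the converse implications, which construct a medial limit from a test, are new. They use distances arbitrarily close to one, and we do not know whether the case of distance exactly one already implies (i).

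In the recent testing literature, \citet{klein} avoid finite additivity under localizability assumptions on the model, and \citet{GROW} prove an analogue of Theorem~\ref{T:LRR} for e-variables. For a simple alternative, \citet{koning} gives a Neyman--Pearson lemma in terms of $\Peff$; formula \eqref{eq:eff} treats all dominated alternatives. The strategy behind Theorem~\ref{T:Borel}, passing from non-dominating sets of sequences to Borel uniformization, is due to \citet{TV}, building on \citet{AK}.

Section~\ref{sec:proofs} proves Theorems~\ref{T:main} and~\ref{T:coins} and Corollary~\ref{C:NP}. Section~\ref{sec:dom} proves Theorem~\ref{T:dom} and answers a second question of \citet{LRR}. Appendix~\ref{app:Borel} proves Theorem~\ref{T:Borel}.

\section{Medial limits and main proofs}\label{sec:proofs}

Our reference for descriptive set theory is \citet{kechris}. We use the following case of the minimax theorem of \citet{fan}. If $K$ is a compact convex subset of a Hausdorff topological vector space, $L$ is convex, and $G\colon K\times L\to\R$ is affine in each variable and continuous in the first, then $\max_K\inf_LG=\inf_L\max_KG$.

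We begin with the passage from medial limits to tests. Let $\Tcal$ be either $\Phi$ or $\Phi^u$. Say that $(\Pcal,\Qcal)$ has the \emph{limit property} for $\Tcal$ if for every sequence $(\phi_n)$ in $\Tcal$ there is $\phi\in\Tcal$ with
\[
\E_\mu[\phi]\le\limsup_n\E_\mu[\phi_n]\quad(\mu\in\Pcal),\qquad
\E_\nu[\phi]\ge\liminf_n\E_\nu[\phi_n]\quad(\nu\in\Qcal).
\]

\begin{lemma}\label{L:limit}
On any measurable space, the limit property holds for $\Phi^u$ if a medial limit exists, and it holds for $\Phi$ if $\Qcal$ is dominated.
\end{lemma}

\begin{proof}
Given a medial limit $m$, put $\phi(\omega)=m((\phi_n(\omega))_n)$. For $\mu\in\Mcal_1$, choose $\Fcal$-measurable $\mu$-versions of the $\phi_n$ and apply \eqref{eq:medial} to their joint law. This shows that $\phi$ is $\mu$-measurable and that $\E_\mu[\phi]=m((\E_\mu[\phi_n])_n)$. As $m$ is diffuse, this number lies between the lower and upper limits of $\E_\mu[\phi_n]$.

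Next, let a probability measure $\gamma$ dominate $\Qcal$. Weak compactness in $L^2(\gamma)$ and Mazur's lemma give $\psi_n\in\conv(\phi_n,\phi_{n+1},\dots)$ converging $\gamma$-almost surely. Put $\phi=\liminf_n\psi_n$. The first inequality follows from Fatou's lemma and the second from bounded convergence.
\end{proof}

For nonempty $A\subset\Pcal$ and $B\subset\Qcal$, let $\Scal(A,B)$ be the set of $(\alpha,\beta)\in[0,1]^2$ for which some $\phi\in\Tcal$ satisfies $\sup_{\mu\in A}\E_\mu[\phi]\le\alpha$ and $\sup_{\nu\in B}\E_\nu[1-\phi]\le\beta$. This set is convex. For $t\in[0,1]$ put
\[
r_t(A,B)=\inf\{t\alpha+(1-t)\beta\colon(\alpha,\beta)\in\Scal(A,B)\}.
\]
Suppose that the limit property holds, that $A_n\uparrow A$ and $B_n\uparrow B$, and that $(\alpha_n,\beta_n)\in\Scal(A_n,B_n)$. Applying the limit property along a subsequence shows that every cluster point of $(\alpha_n,\beta_n)$ lies in $\Scal(A,B)$. Consequently,
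\begin{equation}\label{eq:up}
\Scal(A,B)\text{ is compact},\qquad\text{and}\qquad r_t(A_n,B_n)\uparrow r_t(A,B).
\end{equation}
In particular, the minimax risk over $\Tcal$, which equals $2r_{1/2}(\Pcal,\Qcal)$, is attained. For simple hypotheses we write $r_t(\mu,\nu)$. This does not depend on $\Tcal$, and $2r_{1/2}(\mu,\nu)=1-\dTV(\mu,\nu)$.

\begin{proposition}\label{P:cap}
Let $\Omega$ be Polish, and let $\Pcal,\Qcal$ be analytic with the limit property for $\Tcal$. Then, with $\mu$ ranging over $\mix(\Pcal)$ and $\nu$ over $\mix(\Qcal)$,
\[
r_t(\Pcal,\Qcal)=\sup_{\mu,\nu}r_t(\mu,\nu)\quad(t\in[0,1]),\qquad
\Scal(\Pcal,\Qcal)=\bigcap_{\mu,\nu}\Scal(\{\mu\},\{\nu\}).
\]
\end{proposition}

\begin{proof}
Let $\bar\mu=\int\mu\,\pi(d\mu)\in\mix(\Pcal)$ and $\phi\in\Phi^u$. Choose a Borel test $\phi'\le\phi$ that equals $\phi$ $\bar\mu$-almost surely. Then $\E_{\bar\mu}[\phi]=\int\E_\mu[\phi']\,\pi(d\mu)\le\sup_{\mu\in\Pcal}\E_\mu[\phi]$. The same applies to $\Qcal$ and $1-\phi$. This proves ``$\ge$'' in the first identity and ``$\subset$'' in the second.

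The statement depends only on the Borel structure of $\Omega$, because the Borel $\sigma$-algebra of $\Mcal_1$ is generated by the evaluation maps. By the Borel isomorphism theorem we may assume that $\Omega$ is compact metric. Choose continuous maps $f,g\colon\N^\N\to\Mcal_1$ with ranges $\Pcal$ and $\Qcal$, and fix $c<r_t(\Pcal,\Qcal)$. By \eqref{eq:up} we can choose $n_1,n_2,\dots$ successively so that the sets
\[
Z_k=\{z\in\N^\N\colon z_i\le n_i\text{ for }i\le k\}
\]
satisfy $r_t(f(Z_k),g(Z_k))>c$ for every $k$. Their intersection $Z$ is compact.

Let $\phi$ be a continuous test. For every $k$ there are $y^k,z^k\in Z_k$ with
\[
t\,\E_{f(y^k)}[\phi]+(1-t)\,\E_{g(z^k)}[1-\phi]>c .
\]
Each coordinate of $y^k$ and $z^k$ is bounded in $k$. Hence a subsequence of $(y^k,z^k)$ converges to a point of $Z\times Z$, at which the same expression is at least $c$. For probability measures $\pi,\pi'$ on $Z$, define
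\[
G((\pi,\pi'),\phi)=t\int\E_{f(y)}[\phi]\,\pi(dy)+(1-t)\int\E_{g(z)}[1-\phi]\,\pi'(dz).
\]
We have shown that $\max_{\pi,\pi'}G\ge c$ for each continuous test. The minimax theorem gives one pair $(\pi,\pi')$ with $G\ge c$ for all continuous tests. Let $\mu=\int f\,d\pi\in\mix(\Pcal)$ and $\nu=\int g\,d\pi'\in\mix(\Qcal)$. Continuous tests are dense among all tests in $L^1(\mu+\nu)$, so $r_t(\mu,\nu)\ge c$. This proves the first identity.

Finally, let $(\alpha,\beta)\in[0,1]^2\setminus\Scal(\Pcal,\Qcal)$. Separating this point from the closed convex set $\Scal(\Pcal,\Qcal)+\R_+^2$ gives $t\in[0,1]$ with $t\alpha+(1-t)\beta<r_t(\Pcal,\Qcal)$. By the first identity, $t\alpha+(1-t)\beta<r_t(\mu,\nu)$ for some mixtures $\mu,\nu$. Thus $(\alpha,\beta)\notin\Scal(\{\mu\},\{\nu\})$.
\end{proof}

We now turn to the converse direction. A good test yields a Lagrange multiplier $m\in\ba_+(\N)$, which need not be measurable in any sense. The main step is to show that a nonzero part of $m$ nevertheless satisfies \eqref{eq:medial}.

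For an arbitrary bounded function $u$, let $\E^*_\lambda[u]$ be the infimum of $\E_\lambda[v]$ over bounded Borel $v\ge u$. This outer expectation is monotone and sublinear, and commutes with adding constants. For a Borel map $T$ and probability measures $\lambda,\kappa$ we have
\begin{equation}\label{eq:outer}
\E^*_{\lambda\circ T^{-1}}[u]\ge\E^*_\lambda[u\circ T],\qquad
\E^*_{\lambda\otimes\kappa}[u]\ge\E^*_\lambda\big[x\mapsto\E^*_\kappa[u(x,\cdot)]\big].
\end{equation}
Indeed, if $v\ge u$ is Borel, then $v\circ T$ and $x\mapsto\E_\kappa[v(x,\cdot)]$ are Borel majorants of the functions on the right.

Identify $C$ with the power set of $\N$, so that every $m\in\ba_+(\N)$ is a bounded function on $C$. Define
\[
\rho_\varepsilon(m)=\sup_{\lambda\in\Pcal_\varepsilon}\E^*_\lambda[m],\qquad
\rho(m)=\lim_{\varepsilon\downarrow0}\rho_\varepsilon(m)=\inf_{\varepsilon>0}\rho_\varepsilon(m)\in[0,m(\N)].
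\]
Thus $\rho(m)$ is the mass that $m$ can give to a random set which is very unlikely to contain any given integer. The next two lemmas show that this is the only obstruction to \eqref{eq:medial}, and that it can be subtracted off.

\begin{lemma}\label{L:zero}
If $m\in\ba_+(\N)$ and $\rho(m)=0$, then \eqref{eq:medial} holds for every $\lambda$.
\end{lemma}

\begin{proof}
Let $\bar y$ be the coordinatewise mean of $\lambda$, and let $Y^1,\dots,Y^k$ be the coordinate maps of $([0,1]^\N)^k$ under $\lambda^{\otimes k}$. For $\eta>0$ consider the random set
\[
W=\Big\{n\colon\frac1k\sum_{i=1}^kY^i_n>\bar y_n+\eta\Big\}.
\]
By Chebyshev's inequality, its law belongs to $\Pcal_\varepsilon$ with $\varepsilon=1/(k\eta^2)$. Since $\frac1k\sum_iY^i\le\bar y+\eta+\mathbf 1_W$ coordinatewise,
\[
\frac1k\sum_{i=1}^km(Y^i)\le m(\bar y)+\eta\,m(\N)+m(W).
\]
Take outer expectations. Using the second inequality of \eqref{eq:outer} repeatedly on the left and the first on the right, we get
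\[
\E^*_\lambda[m]\le m(\bar y)+\eta\,m(\N)+\rho_\varepsilon(m).
\]
Letting $k\to\infty$ and then $\eta\downarrow0$ gives $\E^*_\lambda[m]\le m(\bar y)$. The same bound for the image of $\lambda$ under $y\mapsto1-y$ gives $\E^*_\lambda[-m]\le-m(\bar y)$. The inner and outer expectations of $m$ therefore both equal $m(\bar y)$, which is \eqref{eq:medial}.
\end{proof}

The following decomposition is similar in spirit to Talagrand's decomposition of a finitely additive measure into measurable and purely nonmeasurable parts with respect to fair coin tossing; see \citet[\S464]{fremlin}. Here all laws are treated at once.

\begin{lemma}\label{L:split}
For every $m\in\ba_+(\N)$ there is $m_0\in\ba_+(\N)$ with $m_0\le m$, $\rho(m_0)=0$ and $m_0(\N)=m(\N)-\rho(m)$. In particular, if some diffuse $m$ satisfies $\rho(m)<m(\N)$, then a medial limit exists.
\end{lemma}

\begin{proof}
For laws $\lambda,\kappa$ on $C$, let $\lambda*\kappa$ be the law of the union of two independent random sets with these laws. If $\lambda,\kappa\in\Pcal_\varepsilon$, then $\lambda*\kappa\in\Pcal_{2\varepsilon}$. By \eqref{eq:outer}, every bounded $u$ on $C$ satisfies
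\begin{equation}\label{eq:union}
\E^*_{\lambda*\kappa}[u]\ge\E^*_\lambda\big[A\mapsto\E^*_\kappa[u(A\cup\cdot)]\big].
\end{equation}
For $m',m''\in\ba_+(\N)$ we have $(m'+m'')(A\cup B)\ge m'(A)+m''(B)$, and hence
\begin{equation}\label{eq:super}
\E^*_{\lambda*\kappa}[m'+m'']\ge\E^*_\lambda[m']+\E^*_\kappa[m''].
\end{equation}
Thus $\rho(m'+m'')\ge\rho(m')+\rho(m'')$. The reverse inequality follows from sublinearity, so $\rho$ is additive.

Write $m_A=m(\cdot\cap A)$ and $\sigma(A)=\rho(m_A)$. By additivity of $\rho$, we have $\sigma\in\ba_+(\N)$. Also $\sigma\le m$ and $\sigma(\N)=\rho(m)$. Put $m_0=m-\sigma$. It remains to show that $\rho(m_0)=0$.

Choose $\kappa_j\in\Pcal_{2^{-j}}$ with $\E^*_{\kappa_j}[m]\ge\rho(m)-2^{-j}$. Fix $k$, and let $\kappa\in\Pcal_{2^{-k}}$ be the law of the union of independent random sets with laws $\kappa_j$, $j>k$. For each $j>k$ we can write $\kappa=\kappa_j*\kappa_j'$, where $\kappa'_j$ is the law of the union of the other sets. For any $A\subset\N$, \eqref{eq:super} with $m''=0$ and sublinearity give
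\[
\E^*_\kappa[m_A]\ge\E^*_{\kappa_j}[m_A]\ge\E^*_{\kappa_j}[m]-\E^*_{\kappa_j}[m_{A^c}]\ge\rho(m)-2^{-j}-\rho_{2^{-j}}(m_{A^c}).
\]
Letting $j\to\infty$, we see that the single law $\kappa$ satisfies $\E^*_\kappa[m_A]\ge\sigma(A)$ for all $A\subset\N$.

Now take any $\lambda\in\Pcal_{2^{-k}}$. Since $m(A\cup B)=m(A)+m_{A^c}(B)$, \eqref{eq:union} yields
\[
\rho_{2^{1-k}}(m)\ge\E^*_{\lambda*\kappa}[m]\ge\E^*_\lambda\big[A\mapsto m(A)+\sigma(A^c)\big]=\rho(m)+\E^*_\lambda[m_0].
\]
Taking the supremum over $\lambda$ and letting $k\to\infty$ gives $\rho(m)\ge\rho(m)+\rho(m_0)$, as required.

If $m$ is diffuse and $\rho(m)<m(\N)$, then $m_0$ is diffuse and nonzero. By Lemma~\ref{L:zero}, $m_0/m_0(\N)$ is a medial limit.
\end{proof}

The multiplier is supplied by the next lemma. For sequences $u,v$, let $u\preceq v$ have one of two meanings: either $u_n\le v_n$ for all $n$, or $u_n\le v_n$ for all but finitely many $n$. Write $\E_\nu[X]=(\E_\nu[X_n])_n$, and let $\mathbf 0,\mathbf 1\in C$ be the constant sequences.

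\begin{lemma}\label{L:mult}
Let $c\in[0,1]^\N$ with $\sup_nc_n<1$, let $\beta\in[0,1]$, and let $\phi\colon C\to[0,1]$ be any function. Suppose that $\E_\nu[\phi]\ge\beta$ for every finitely supported law $\nu$ with $c\preceq\E_\nu[X]$. Then there is $m\in\ba_+(\N)$ with
\[
\phi(x)\ge\beta+m(x)-m(c),\qquad x\in C.
\]
Under the second meaning of $\preceq$, this $m$ is diffuse.
\end{lemma}

\begin{proof}
Let $U$ be the set of $(u,t)\in\ell^\infty\times\R$ such that $u\preceq\E_\nu[X]-c$ and $t\ge\E_\nu[\phi]$ for some finitely supported law $\nu$. It is convex. Taking $\nu=\delta_{\mathbf 1}$ shows that $(0,2)$ is an interior point. By assumption $(0,t)\notin U$ for $t<\beta$, so $(0,\beta)$ is not an interior point. The Hahn--Banach theorem gives $m\in(\ell^\infty)'$ and $s\in\R$ such that $st-m(u)\ge s\beta$ on $U$, with strict inequality on the interior. Evaluating at $(0,2)$ shows that $s>0$, so we may take $s=1$.

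Since $U$ is stable under decreasing $u$, the functional $m$ is positive. Under the second meaning, $U$ is also stable under arbitrary changes of finitely many coordinates of $u$, so $m$ is diffuse. The asserted inequality holds because $(x-c,\phi(x))\in U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:coins}]
The laws $\mu^*=(1-a)\delta_{\mathbf 0}+a\delta_{\mathbf 1}\in\Pcal_a$ and $\nu^*=(1-b)\delta_{\mathbf 0}+b\delta_{\mathbf 1}\in\Qcal_b\cap\Qcal_b'$ are at distance $b-a$. By \eqref{eq:medial}, any medial limit restricts to a test in $\Phi^u$ with level at most $a$ on $\Pcal_a$ and power at least $b$ on $\Qcal_b\cup\Qcal'_b$.

(a) We have $\mix(\Pcal_a)=\Pcal_a$, and Fatou's lemma gives $\liminf_n\E_\nu[X_n]\ge b$ for $\nu\in\mix(\Qcal_b)$. So the distance is $b-a$. Now let $\phi$ have level $\alpha$ and worst-case power $\beta>\alpha$. Lemma~\ref{L:mult}, with $c_n=b$ and the second meaning of $\preceq$, gives a diffuse $m$ such that $m\le\phi-\beta+b\,m(\N)$ on $C$. Therefore
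\[
\rho(m)\le\rho_a(m)\le\alpha-\beta+b\,m(\N)<m(\N),
\]
and Lemma~\ref{L:split} produces a medial limit.

(b) Put $c_n=b(1-1/n)$. The test $X_n$ has risk at most $a+1-c_n$, while the pair $\mu^*,\nu^*$ shows that every test has risk at least $1-(b-a)$. This identifies both minimax risks, and shows that medial limits attain them.

Conversely, let $\phi\in\Phi^u$ attain this risk. Then
\[
b-a\le\E_{\nu^*}[\phi]-\E_{\mu^*}[\phi]=(b-a)(\phi(\mathbf 1)-\phi(\mathbf 0)),
\]
so $\phi(\mathbf 0)=0$ and $\phi(\mathbf 1)=1$. Hence the level of $\phi$ is at least $a$ and its worst-case power is at most $b$. By optimality, both are equalities. Lemma~\ref{L:mult}, with the first meaning of $\preceq$, gives $m\in\ba_+(\N)$ with $\phi\ge b+m-m(c)$ on $C$. Evaluating at $\mathbf 0$ and $\mathbf 1$, we find
\[
b\le m(c)\le b\,m(\N),\qquad (1-b)\,m(\N)\le m(\N)-m(c)\le1-b .
\]
So $m(\N)=1$ and $m(c)=b$. As $c_n<b$ for every $n$, it follows that $m$ is diffuse. It also follows that $\phi\ge m$ on $C$.

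For $0<\varepsilon<a$ and $\lambda\in\Pcal_\varepsilon$, put $s=(a-\varepsilon)/(1-\varepsilon)$. Then $(1-s)\lambda+s\delta_{\mathbf 1}\in\Pcal_a$, so $(1-s)\E_\lambda[\phi]+s\le a$, that is, $\E_\lambda[\phi]\le\varepsilon$. Thus $\rho(m)=0$, and $m$ is a medial limit by Lemma~\ref{L:zero}. Next, for $x\in C$ and $t=\min(a,1-a)$, the law
\[
t(\delta_x+\delta_{\mathbf 1-x})+(a-t)\delta_{\mathbf 1}+(1-a-t)\delta_{\mathbf 0}
\]
belongs to $\Pcal_a$. This gives $\phi(x)+\phi(\mathbf 1-x)\le1=m(x)+m(\mathbf 1-x)$. Since $\phi\ge m$, we conclude that $\phi=m$ on $C$.

It is classical that such an $m$ is not Borel, and we recall the argument. If it were, the topological zero--one law \citep[Theorem~8.47]{kechris} would make it equal to a constant $q$ on a comeager set $H\subset C$. For $r\in\{2,3\}$ and $i\le r$, the map $w\mapsto\{n\colon w_n=i\}$ from $\{1,\dots,r\}^\N$ to $C$ is continuous and open, so the preimage of $H$ is comeager. Hence $\N$ can be partitioned into $r$ members of $H$. This gives $2q=1=3q$, which is absurd.
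\end{proof}

\begin{remark}
The proof of (a) does not use measurability of $\phi$. It needs only the outer expectations of $\phi$ under $\Pcal_a$ and its expectations under the finitely supported members of $\Qcal_b$. So the axiom cannot be avoided by allowing arbitrary functions as tests and measuring their errors by outer expectations.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:main} and Corollary~\ref{C:NP}]
Assume (i). Lemma~\ref{L:limit} and \eqref{eq:up} give (iv), and Proposition~\ref{P:cap} with $t=1/2$ gives (ii). Clearly (ii) implies (iii). By Theorem~\ref{T:coins}(a), (iii) implies (i), and by Theorem~\ref{T:coins}(b), (iv) implies (i). The independence follows from the results of Mokobodzki and Larson quoted in the introduction. The corollary is the second identity of Proposition~\ref{P:cap} in the two cases of Lemma~\ref{L:limit}.
\end{proof}

\section{The case of a dominated \texorpdfstring{$\Qcal$}{Q}}\label{sec:dom}

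When $\Qcal$ is dominated, a test can be lowered on a null set of the dominating measure without losing power. We exploit this to transfer the problem to $L^\infty$, even though $\Pcal$ is arbitrary.

\begin{proof}[Proof of Theorem~\ref{T:dom}]
Attainment follows from Lemma~\ref{L:limit} and \eqref{eq:up}. In the analytic case, Proposition~\ref{P:cap} gives the formula for $R$. The first paragraph of its proof shows that $R^u$ is at least the same quantity, and trivially $R^u\le R$.

It remains to prove \eqref{eq:eff}. For $\phi\in\Phi$, $\mu\in\Peff$ and $\nu\in\conv(\Qcal)$,
\[
R(\phi)\ge\int\phi\,d\mu+\int(1-\phi)\,d\nu\ge(\mu\wedge\nu)(\Omega).
\]
For the reverse inequality, let a probability measure $\gamma$ dominate $\Qcal$. Call a bounded measurable $\psi\ge0$ \emph{admissible} for $f\in L^\infty(\gamma)$ if $\psi\ge f$ $\gamma$-almost surely, and put
\[
p(f)=\inf\Big\{\sup_{\mu\in\Pcal}\E_\mu[\psi]\colon\psi\text{ admissible for }f\Big\}.
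\]
This is a finite sublinear functional. We claim that it is weak-$*$ lower semicontinuous. By the Krein--\v Smulian theorem, it suffices that each convex set $B=\{f\colon p(f)\le c,\ \|f\|_\infty\le M\}$ be weak-$*$ closed, and for this it suffices that $B$ be closed in $L^2(\gamma)$. So let $f_n\in B$ converge almost surely to $f$. Choose $\psi_n\le M$ admissible for $f_n$ with $\sup_{\mu\in\Pcal}\E_\mu[\psi_n]\le c+1/n$. Then $\liminf_n\psi_n$ is admissible for $f$, and Fatou's lemma gives $p(f)\le c$. This proves the claim.

It follows that $p(f)=\sup_{z\in D}\E_\gamma[zf]$, where $D$ is the convex set of $z\in L^1(\gamma)$ such that $\E_\gamma[zf]\le p(f)$ for all $f$. Each $z\in D$ is nonnegative, since $p(f)=0$ for $f\le0$. The measure $z\gamma$ belongs to $\Peff$, since each bounded measurable $f\ge0$ is admissible for itself.

If $0\le f\le1$ and $\psi$ is admissible for $f$, then the test $\min(\psi,1)$ has risk at most $\sup_{\mu\in\Pcal}\E_\mu[\psi]+\sup_{\nu\in\Qcal}\E_\nu[1-f]$. Applying the minimax theorem on the weak-$*$ compact set $\{0\le f\le1\}$, we obtain
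\[
R(\Pcal,\Qcal)\le\inf_{0\le f\le1}\ \sup_{z\in D,\,\nu\in\conv(\Qcal)}\big(\E_\gamma[zf]+\E_\nu[1-f]\big)
=\sup_{z\in D,\,\nu\in\conv(\Qcal)}(z\gamma\wedge\nu)(\Omega).\qedhere
\]
\end{proof}

Formula \eqref{eq:eff} uses measures of mass less than one. \citet[Example~3.5]{LRR} showed that the probability measures in $\cconv(\Pcal)\cap\Mcal_1$ do not suffice, even against a simple alternative. Their example assumes that the power set of $\R$ carries no diffuse probability measure, and they asked whether such an assumption can be avoided. The following variant of their construction works in ZFC and on the Borel sets of an interval. It also shows that analyticity is needed in Theorem~\ref{T:main}.

\begin{example}\label{ex:ZFC}
A set of reals is \emph{universally null} if it has outer measure zero for every finite atomless Borel measure. \citet{grzegorek} proved in ZFC that some universally null set has the same cardinality as some set of positive outer Lebesgue measure. Move the first set into $(-1,0)$ by a homeomorphism. Add the rationals to the second and intersect with $(0,1)$. We obtain a universally null $N\subset(-1,0)$, a set $A\subset(0,1)$ of outer measure one, and a bijection $\tau\colon A\to N$. On $\Omega=[-1,1]$, let $\lambda$ be the uniform law on $(0,1]$ and put
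\[
\Pcal=\big\{\tfrac12(\delta_x+\delta_{\tau(x)})\colon x\in A\big\},\qquad
\Qcal=\big\{\tfrac12(\lambda+\eta)\colon\eta\in\Mcal_1,\ \eta([-1,0])=1\big\}.
\]

Let $\phi\in\Phi^u$ have level $\alpha$ on $\Pcal$, and put $c=\inf_{[-1,0]}\phi$. Then $\phi\le2\alpha-c$ on $A$, so $\E_\lambda[\phi]\le2\alpha-c$. This has two consequences. First, $\E_\lambda[\phi]-\alpha\le\min(\alpha,1-\alpha)\le1/2$, with equality for $\mathbf 1_{(0,1]}$. Second, the worst-case power on $\Qcal$ is $(\E_\lambda[\phi]+c)/2\le\alpha$. Hence
\[
R(\Pcal,\{\lambda\})=\tfrac12,\qquad R^u(\Pcal,\Qcal)=1 .
\]

Now let $\mu\in\Peff$. It vanishes on every Borel subset of $[-1,0]$ that misses $N$. As $N$ is universally null, the restriction of $\mu$ to $[-1,0]$ is carried by $\tau(D)$ for some countable $D\subset A$. The Borel set $B=\tau(D)\cup((0,1]\setminus D)$ has probability $1/2$ under every member of $\Pcal$, so $\mu(B)\le1/2$.

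If $\mu\in\cconv(\Pcal)\cap\Mcal_1\subset\Peff$, then also $\mu(\tau(D))=\mu([-1,0])=1/2$. So $\mu$ is carried by the countable set $D\cup\tau(D)$. Together with Theorem~\ref{T:LRR}, this gives
\[
\dTV(\cconv(\Pcal)\cap\Mcal_1,\{\lambda\})=1,\qquad \dTV(\cconv(\Pcal),\{\lambda\})=\tfrac12,
\]
which answers the question.

Finally, let $\mu\in\Peff$ and $\nu\in\Qeff$, with $D$ and $B$ as above. Since $\nu(D)=0$, the measure $\mu\wedge\nu$ is carried by $B$ and has mass at most $1/2$, although $R^u(\Pcal,\Qcal)=1$. So without analyticity of $\Pcal$, neither mixtures nor the larger effective hypotheses give the risk, even for convex and weakly compact $\Qcal$. In particular, domination cannot be dropped from \eqref{eq:eff}.
\end{example}

\appendix

\section{Proof of Theorem~\ref{T:Borel}}\label{app:Borel}

We first construct one pair of hypotheses with no nontrivial Borel test. Let $\Omega_0=\{0,1\}^{\N\times\N}$, whose points are matrices $x=(x_{k,n})$ with rows $k$ and columns $n$. For a law $\nu$ on $\Omega_0$ put
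\[
h_\nu(k)=\inf\{h\in\N\colon\nu(x_{k,n}=0)\le4^{-k}\text{ for all }n\ge h\},
\]
and define
\[
\Pcal_\infty=\{\mu\colon\mu(x_{k,n}=1)\le4^{-k}\text{ for all }k,n\},\qquad
\Qcal_\infty=\{\nu\colon h_\nu(k)<\infty\text{ for all }k\}.
\]
The set $\Pcal_\infty$ is compact, $\Qcal_\infty$ is Borel, and $\nu\mapsto h_\nu$ is a Borel map from $\Qcal_\infty$ to $\N^\N$.

\begin{lemma}\label{L:game}
For every Borel $S\subset\Omega_0$, either $\mu(S)=1$ for some $\mu\in\Pcal_\infty$, or $\nu(S)=0$ for some $\nu\in\Qcal_\infty$. Consequently $R(\Pcal_\infty,\Qcal_\infty)=1$.
\end{lemma}

\begin{proof}
Consider the following variant of the Banach--Mazur game. Player I makes the odd moves and Player II the even ones. Put $n_0=0$. Move $j$ consists of choosing $n_j>n_{j-1}$ and filling in the columns $n\in(n_{j-1},n_j]$ of a matrix $x$, subject to $x_{k,n}=0$ for $k>j$. Player II wins if $x\in S$. There are countably many options at each move, and $x$ depends continuously on the play. By Martin's Borel determinacy theorem \citep[Theorem~20.5]{kechris}, one player, called the winner, has a winning strategy.

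Let the opponent play against this strategy as follows. He fills all his free entries with $0$ if the winner is II, and with $1$ if the winner is I. At his move $j$ he lists $4^{j+2}$ candidates for $n_j$, each larger than the value $n_{j+1}$ with which the strategy would answer the preceding candidate. He then picks one of them uniformly at random. The intervals $(n_j,n_{j+1}]$ belonging to different candidates are disjoint. So a given column is filled at the winner's move $i\ge2$ with probability at most $4^{-i-1}$. It is therefore filled by the winner at some move $i\ge\max(k,2)$ with probability at most $4^{-k}$.

If the winner is II, then $x\in S$ always, and $x_{k,n}=1$ only if II fills column $n$ at a move $i\ge\max(k,2)$. Thus the law of $x$ lies in $\Pcal_\infty$. If the winner is I, then $x\notin S$ always. The random integer $n_k$ takes finitely many values. If $n$ exceeds all of them, then column $n$ is filled at a move $i>k$, and $x_{k,n}=0$ only if that move is made by I. Thus the law of $x$ lies in $\Qcal_\infty$.

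If a Borel test $\phi$ were nontrivial, we could take $t$ strictly between its level and its worst-case power. The set $S=\{\phi>t\}$ would satisfy neither alternative.
\end{proof}

For closed $F\subset\N^\N$ define
\[
\Qcal[F]=\{\delta_{\mathbf 1}\}\cup\{\nu\in\Qcal_\infty\colon\text{no }g\in F\text{ satisfies }g\le h_\nu\}\subset\Qcal_\infty,
\]
where $\mathbf 1$ is the matrix of ones and $\le$ is the coordinatewise order. Then $\Qcal[\emptyset]=\Qcal_\infty$. On the other hand, if $g\in F$, the test
\begin{equation}\label{eq:phig}
\phi_g(x)=\sup_kx_{k,g(k)}
\end{equation}
has level at most $\sum_k4^{-k}=1/3$ on $\Pcal_\infty$. Its power on $\Qcal[F]$ is at least $3/4$, because each $\nu\in\Qcal[F]$ other than $\delta_{\mathbf 1}$ satisfies $g(k)>h_\nu(k)$ for some $k$.

The next lemma is a form of the uniformization phenomenon of \citet{AK} and \citet{TV}. We include a direct proof. Put $Z=\N^\N\times\N^\N$.

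\begin{lemma}\label{L:trees}
For any $\Sig$ sets $A_0,A_1\subset Z$ there is a closed $F\subset Z\times C\times\N^\N$ such that:
\begin{enumerate}
\item[(a)] if $z\in A_0\setminus A_1$, there is a Borel map $s\mapsto g_s$ with $g_s\in F_{z,s}$ for all $s\in C$;
\item[(b)] if $z\in A_1\setminus A_0$, then $F_{z,s}=\emptyset$ for some $s\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the normal form for coanalytic sets, there are nonempty trees $T^i_{z,s}\subset\N^{<\N}$, depending continuously on $(z,s)\in Z\times C$, such that $z\in A_i$ if and only if $T^i_{z,s}$ is well-founded for some $s$. Let $F_{z,s}$ be the set of pairs $(s',\theta)$, with $s'\in C$ and $\theta\colon\N^{<\N}\to\N^{<\N}$, such that $\theta$ maps $T^0_{z,s'}$ into $T^1_{z,s}$ and preserves strict extension on $T^0_{z,s'}$. Identify the space of all pairs $(s',\theta)$ with a closed subset of $\N^\N$. Then $F$ is closed.

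In case (b), choose $s$ with $T^1_{z,s}$ well-founded. Every $T^0_{z,s'}$ has an infinite branch, so $F_{z,s}$ is empty.

In case (a), fix $s'$ such that $T=T^0_{z,s'}$ is well-founded. Every $T^1_{z,s}$ has an infinite branch. Give nodes their usual ordinal ranks, with rank $\infty$ for nodes on an infinite branch. Define $\theta_s$ on $T$ by recursion on length. The root goes to the root. A child $u'$ of $u$ goes to the first child of $\theta_s(u)$ whose rank in $T^1_{z,s}$ is at least the rank of $u'$ in $T$. Such a child exists, because inductively the rank of $\theta_s(u)$ is at least that of $u$. Nodes outside $T$ go to the root. For a fixed node $v$ and a countable ordinal $\xi$, the set of $s$ such that $v$ lies in $T^1_{z,s}$ with rank at least $\xi$ is Borel, by induction on $\xi$. Hence $g_s=(s',\theta_s)$ is a Borel function of $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Borel}]
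Let $\Omega=C\times\Omega_0$ and $\Pcal=\{\delta_s\otimes\mu\colon s\in C,\ \mu\in\Pcal_\infty\}$, which is compact. Let $U\subset\N^\N\times Z$ be a $\Sig$ set whose sections $U_e$ include all $\Sig$ subsets of $Z$ \citep[Theorem~37.7]{kechris}. Apply Lemma~\ref{L:trees} to
\[
A_0=A\times\N^\N,\qquad A_1=\{(w,e)\in Z\colon(w,e)\in U_e\},
\]
and for $z\in Z$ put
\[
\Qcal(z)=\{\delta_s\otimes\nu\colon s\in C,\ \nu\in\Qcal[F_{z,s}]\}.
\]
The set of $(z,s,h)$ such that some $g\in F_{z,s}$ satisfies $g\le h$ is closed. Indeed, if $g_j\le h_j\to h$, then $(g_j)$ has a convergent subsequence. Since $(s,\nu)\mapsto\delta_s\otimes\nu$ is a homeomorphism onto a compact set, the $\Qcal(z)$ are the sections of a Borel subset of $Z\times\Mcal_1$.

Every $\mu\in\mix(\Pcal)$ satisfies $\mu(x_{k,n}=1)\le4^{-k}$. By Fatou's lemma, every $\nu\in\mix(\Qcal(z))$ satisfies $\liminf_n\nu(x_{k,n}=1)\ge1-4^{-k}$. So the two sets of mixtures are at distance one.

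Let $D=\{z\colon R(\Pcal,\Qcal(z))<1\}$. In case (a) of Lemma~\ref{L:trees}, the Borel test $(s,x)\mapsto\phi_{g_s}(x)$ built from \eqref{eq:phig} is nontrivial. In case (b), restricting to the fibre over $s$ and applying Lemma~\ref{L:game} shows that no Borel test is nontrivial. Thus
\begin{equation}\label{eq:sandwich}
A_0\setminus A_1\subset D,\qquad (A_1\setminus A_0)\cap D=\emptyset .
\end{equation}

We claim that $D$ is $\Sig$. Represent Borel tests by Borel rejection regions in $\Omega\times[0,1]$, where the second coordinate has the uniform law $\lambda$. By \citet[Theorem~35.5]{kechris}, there are a coanalytic set $K\subset\N^\N$ and analytic sets $S,S'\subset\N^\N\times\Omega\times[0,1]$ such that $S_d$ and $S'_d$ are complementary for $d\in K$, and these $S_d$ are exactly the Borel sets. Then $z\in D$ if and only if there are $d\in\N^\N$ and rationals $\alpha,\beta$ with $\alpha+\beta<1$ such that
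\[
d\in K,\qquad(\mu\otimes\lambda)(S_d)\le\alpha\ \text{ for all }\mu\in\Pcal,\qquad(\nu\otimes\lambda)(S'_d)\le\beta\ \text{ for all }\nu\in\Qcal(z).
\]
The relation $\eta(S_d)>\alpha$ is analytic in $(\eta,d)$ \citep[Theorem~29.26]{kechris}, and likewise for $S'$. So the displayed condition is coanalytic in $(z,d)$, which proves the claim.

Choose $e$ with $D=U_e$, and put $\Qcal^w=\Qcal(w,e)$. A point $z=(w,e)$ lies in $A_1$ if and only if it lies in $D$. If $w\in A$ and $z\notin D$, then $z\in A_0\setminus A_1$, contradicting \eqref{eq:sandwich}. If $w\notin A$ and $z\in D$, then $z\in A_1\setminus A_0$, again contradicting \eqref{eq:sandwich}. Hence $R(\Pcal,\Qcal^w)<1$ if and only if $w\in A$.
\end{proof}

\end{document}
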